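# An absolute bound on the arc-transitivity of vertex-primitive digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $s\le 2$ for every $G$-vertex-primitive $(G,s)$-arc-transitive digraph with $G$ an almost simple unitary or orthogonal group. With earlier work, this gives $s\le2$ for all groups of Lie type. It also answers a question of Giudici and Xia: $s$ is bounded by an absolute constant for all finite vertex-primitive $s$-arc-transitive digraphs other than directed cycles.

## 1. Introduction

A *digraph* is a finite set with an irreflexive antisymmetric relation $\to$. An *$s$-arc* is a sequence $v_0\to\dots\to v_s$. A digraph is *$(G,s)$-arc-transitive* if the group $G$ of automorphisms is transitive on its $s$-arcs.

Giudici and Xia [GX] asked whether $s$ is bounded for vertex-primitive $s$-arc-transitive digraphs that are not directed cycles. They showed that a bound for almost simple groups is a bound in general [GX, Cor. 1.6]. The conjectured bound is $2$, which is attained by certain groups $\mathrm{PSL}_3(p^2)$ [GLX1].

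The bound $s\le2$ is known for the following socles:

- linear groups [GLX2] and symplectic groups [CGP2];
- alternating groups [PWY, CCGLPX];
- Suzuki and small Ree groups [CGP1];
- ${}^3D_4(q)$, $G_2(q)'$, ${}^2F_4(q)'$, $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$, by Yin and Chen [YC];
- $E_7(q)$ and $E_8(q)$, by Chen and Yin [CY] in July 2026;
- sporadic groups other than $\mathrm{Co}_1$, $\mathrm{Fi}_{24}'$, $\mathbb B$ and $\mathbb M$ [YFX].

It is also known for Cayley digraphs [LSWX]. We settle the two remaining infinite families.

**Theorem A.** *Let $\Gamma$ be a $G$-vertex-primitive $(G,s)$-arc-transitive digraph, where $G$ is almost simple with socle $\mathrm{PSU}_n(q)$, $n\ge3$, or $\mathrm P\Omega_n^\varepsilon(q)$, $n\ge7$. Then $s\le2$.*

**Theorem B.**

(a) *The bound $s\le2$ holds for every almost simple $G$ whose socle is not $\mathrm{Co}_1$, $\mathrm{Fi}_{24}'$, $\mathbb B$ or $\mathbb M$. In particular, the main theorem of [YC] holds for every simple group of Lie type.*

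(b) *Every vertex-primitive $s$-arc-transitive digraph that is not a directed cycle has $s\le23$.*

**Proposition C.** *The value $s=2$ is attained by $G=\mathrm{PSU}_3(p)$ for infinitely many primes $p$.*

We do not prove the conjectured bound $2$ for the four sporadic socles. They are the only source of the constant $23$, and they account for only finitely many digraphs with almost simple group.

*Proof of Theorem B from Theorem A.* Part (a) follows from the results listed above. In the four remaining cases $|G|$ divides $|\mathbb M|=2^{46}3^{20}5^97^6\cdots$. The valency $k$ is at least $3$ [GLX2, Lemma 2.13], and $k^s$ divides $|G|$. If $k$ has an odd prime divisor then $s\le20$. Otherwise $4\mid k$ and $s\le23$. Now apply [GX, Cor. 1.6]. ∎

We use no new computer calculations, although some cited results depend on them.

## 2. Preliminaries

Write $\pi(X)$ for the set of primes dividing $|X|$, $m_r=r^{\nu_r(m)}$ for the $r$-part of $m$, and $X^\infty$ for the last term of the derived series. We use $\nu_r(t!)\le (t-1)/(r-1)$ freely. By Zsigmondy's theorem, $p^j-1$ has a primitive prime divisor (ppd) for $j\ge2$, unless $p^j=64$, or $j=2$ and $p$ is a Mersenne prime. A ppd is $1$ modulo $j$. When $p^j=64$ we use the prime $7$ instead.

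### 2.1. Standing assumptions

Until the end of Section 8, suppose that $G$ is as in Theorem A, with socle $L$ and $q=p^f$, and that $\Gamma$ is $(G,3)$-arc-transitive of valency $k$. Then $L$ is $2$-arc-transitive [GX, Cor. 2.11]. Fix $u\to v\to w$ and $g\in L$ with $(u,v)^g=(v,w)$. Put
$$H=G_v,\qquad A=G_{uv},\qquad B=G_{vw}=A^g .$$
Reversing all arcs interchanges the roles of $u$ and $w$. This is what "by symmetry" means below.

**(P1)** $H=AB$ and $L_v=L_{uv}L_{vw}$. Hence $\pi(L_{vw})=\pi(L_v)$. Recall that no group is the product of two conjugates of a proper subgroup.

**(P2)** $k^3$ divides $|H|$. Also $k=|H:B|$ is the product of the indices of the images of $B$ in the factors of any subnormal series of $H$. The same holds for $A\le H$ and for $L_{uv},L_{vw}\le L_v$.

**(P3)** No nontrivial subgroup is normal in both $G_v$ and $G_w$, since they generate $G$. So if $1\ne N\trianglelefteq H$ and $H$ contains no other $G$-conjugate of $N$, then $N\not\le B$. This applies to $N=H^\infty$ if it is nontrivial.

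**(P4)** $|L:L_v|>3\cdot10^{10}$ [YFX, Thm 1.1].

**(P5)** $H$ is not almost simple. If $L_v$ is almost simple, then its socle is $A_6$, $M_{12}$, $\mathrm{Sp}_4(2^e)$ or $\mathrm P\Omega_8^+(Q)$. In the last case $L_{vw}$ is almost simple with socle $\Omega_7(Q)$ [GLX2, Cor. 3.4].

**(P6)** Let $Y=Y_1Y_2$ be transitive of degree $t$, with $A_t\le Y\le S_t$. Then some $Y_i$ is transitive. If $t\ge7$ and $Y_1,Y_2$ have the same nonabelian composition factors, then both contain $A_t$ [GLX2, Lemmas 2.3, 2.5].

### 2.2. Subgroups of classical groups

In this subsection and in Lemma 2.6, $Q=p^e$ is an arbitrary prime power.

**Lemma 2.1** ([LPS, Cor. 5, Table 10.7]; see also [BC]). *Let $T$ be a simple classical group and $S<T$ with $\pi(S)=\pi(T)$. Then $S$ lies in a maximal subgroup $S^*$ in the following table. In the last three rows $S\ge (S^*)'$, unless $T=\Omega_8^+(2)$.*

| $T$ | $S^*$ | a divisor of the index |
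|---|---|---|
| $A_6$ | $A_5$ | $6$ |
| $A_8$ | $A_7$ | $8$ |
| $\mathrm{PSL}_6(2)$ | $P_1,\ P_5$ | $7$ |
| $\mathrm{PSU}_3(3)$ | $\mathrm{PSL}_2(7)$ | $9$ |
| $\mathrm{PSU}_3(5)$ | $A_7$ | $25$ |
| $\mathrm{PSU}_4(2)$ | $S_6;\ 2^4{:}A_5$ | $9;\ 27$ |
| $\mathrm{PSU}_4(3)$ | $\mathrm{PSL}_3(4),\ A_7$ | $81$ |
| $\mathrm{PSU}_5(2)$ | $\mathrm{PSL}_2(11)$ | $81$ |
| $\mathrm{PSU}_6(2)$ | $M_{22}$ | $81$ |
| $\mathrm{PSp}_4(7)$ | $A_7$ | $343$ |
| $\mathrm{Sp}_6(2)$ | $S_8$ | $9$ |
| $\Omega_8^+(2)$ | $2^6{:}A_8,\ A_9$ | $5$ |
| $\mathrm{PSp}_4(Q)$, $Q\ge4$ | $\mathrm{PSL}_2(Q^2).2$ | $Q^2(Q^2-1)/2$ |
| $\Omega_{2a+1}(Q)$, $a\ge4$ even | $\Omega^-_{2a}(Q).2$ | odd part of $Q^a-1$ |
| $\mathrm P\Omega^+_{2a}(Q)$, $a\ge4$ even | $\Omega_{2a-1}(Q)$ | odd part of $Q^a-1$ |

Here $\Omega_{2j+1}(Q)=\mathrm{Sp}_{2j}(Q)$ for even $Q$. By inspection, $C_T(S)$ is soluble in every case.

The order formulae and lifting the exponent show that a simple classical group $T$ over $\mathbb F_Q$ satisfies
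$$|T|_r\ge re_r\ \text{ for } r\in\pi(T),\qquad |T|_2\ge4e_2\ \text{ if $p$ is odd}.\tag{1}$$

**Lemma 2.2.** *Let $X$ be $\mathrm{GL}_m(Q)$, $\mathrm{GU}_m(Q)$, $\mathrm{Sp}_m(Q)$ or $\mathrm O_m^\varepsilon(Q)$, with exactly one nonabelian composition factor $T$. Put $M=e|X|$ if $m=2$ and $p$ is odd, and $M=2e|X|$ otherwise.*

(a) *No proper subgroup $S$ of $T$ has $|T:S|^3$ dividing $M$.*

(b) *If $X\neq \mathrm{GL}_m(Q)$, then $M_r^2<|T|_r^3$ for some odd prime $r$.*

*Proof.* (a) For $r\in\pi(T)$ the order formulae give $|X|_r\le|T|_r^2$, except that only $|X|_2\le2|T|_2^2$ holds when $m=2$ and $p$ is odd. If $p=2$ then $|X|_2\le2|T|_2$. With (1), this gives $M_r<|T|_r^3$ for all $r\in\pi(T)$. So $|T:S|^3\mid M$ forces $\pi(S)=\pi(T)$, and Lemma 2.1 applies.

In the first twelve rows, the cube of the listed divisor does not divide $M$. For $\mathrm{PSp}_4(Q)$ with $Q$ odd, $M_p<Q^6$. In the other cases let $r$ be a ppd of $p^{ae}-1$, taking $a=2$ for $\mathrm{PSp}_4(Q)$. Then $(Q^a-1)_r$ divides $|T:S|$, while $M_r=(Q^a-1)_r^2$.

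(b) If $p$ is odd, take $r=p$ and use $|T|_p\ge p^e>e^2$. If $Q=2$, take any $r\ge5$ in $\pi(T)$. If $Q=2^e\ge4$, take a ppd of $2^e-1$. In the last two cases $M_r=|T|_r>1$. ∎

**Lemma 2.3.** *Let $S<T=\mathrm{PSL}_2(Q)$, $Q\ge4$. If $|T:S|^3$ divides $16e|T|^2$, then $(Q,|T:S|)$ is $(7,8)$ or $(9,6)$.*

*Proof.* By (1), every odd prime in $\pi(T)$ divides $|S|$. If $|S|$ is even, Lemma 2.1 gives $(9,6)$. If $|S|$ is odd, Dickson's list of subgroups shows that $S$ lies in a Borel subgroup and $Q+1$ is a power of $2$. Then $e=1$ and $|T|_2=Q+1$ divides $16$. So $Q=7$ and $|S|=21$. ∎

**Lemma 2.4.** *Let $Y=Y_1Y_2$ be almost simple with classical socle $T\ne\mathrm{PSL}_6(2)$. Suppose that each $S_i=Y_i\cap T$ is proper and has $\pi(S_i)=\pi(T)$. Then $T$ is $A_6$, $\mathrm{Sp}_4(2^e)$ or $\mathrm P\Omega_8^+(Q)$.*

*Proof.* Suppose not, and use Lemma 2.1. Since $|T|$ divides $|S_1||S_2||\mathrm{Out}\,T|$, the third column excludes the row for $\mathrm{PSp}_4(7)$. It also excludes all unitary rows, except for $\mathrm{PSU}_4(2)$ with both $S_i'\cong A_6$.

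In that case, and for $A_8$, $\mathrm{PSp}_4(Q)$ with $Q$ odd, and $\Omega_{2a+1}(Q)$, the groups $S_1'$ and $S_2'$ are conjugate. Their normalisers contain $Y_1$ and $Y_2$, which is impossible. For $T=\mathrm{Sp}_6(2)=Y$, both factors lie in conjugates of $S_8$.

For $\mathrm P\Omega_{2a}^+(Q)$ with $a>4$, the factors fix nonsingular points $\langle x\rangle$ and $\langle y\rangle$. Two such stabilisers cannot factorise $Y$, because $x^h\perp y$ holds for some but not all $h\in \Omega^+_{2a}(Q)$. ∎

**Lemma 2.5.** *Let $T$ be nonabelian simple, and let $Y\le T^\tau$ contain none of the $\tau$ direct factors. Let $S_1,\dots,S_\tau$ be its projections, exactly $j$ of which equal $T$. Then $|T|^{\lceil j/2\rceil}\prod_i|T:S_i|$ divides $|T^\tau:Y|$.*

*Proof.* By Scott's lemma, the projection of $Y$ to those $j$ coordinates is a product of $c$ full diagonal subgroups, over the parts of a partition. Then $Y$ has exactly $c$ composition factors isomorphic to $T$.

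If $\{i\}$ were a part, deleting coordinate $i$ would leave only $c-1$ such factors. So $Y$ would contain the $i$th direct factor. Hence $c\le j/2$, and the result follows. ∎

### 2.3. Three obstructions

The first lemma refines the projection argument of [GLX2, Lemma 3.5]. The third is essentially in [YC].

**Lemma 2.6.** *Let $X,T,M$ be as in Lemma 2.2, and let $\tau\ge1$, with $\tau=1$ if $X=\mathrm{GL}_m(Q)$. The following cannot all hold:*

- *$H$ has a normal subgroup $E$ that is a central product of $\tau$ quasisimple groups with simple quotient $T$;*
- *$H$ induces on these factors a transitive group containing $A_\tau$, and the kernel is soluble modulo $E$;*
- *$|H|$ divides $M^\tau\tau!$.*

*Proof.* By (P6) and symmetry, we may assume that $B$ is transitive on the factors. Let $Y$ be the image of $B\cap E$ in $T^\tau$. Its projections all have the same index $i$ in $T$, so $i^{3\tau}\mid M^\tau\tau!$. Hence $i^3\mid M$, and $i=1$ by Lemma 2.2(a).

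If $Y$ contained no factor, then $\tau>1$ and Lemma 2.5 would give $|T|^{3\tau}\mid M^{2\tau}(\tau!)^2$. This contradicts Lemma 2.2(b). So $Y=T^\tau$, and $E\le B\le G_w$.

Now $E\cap E^g$ is normal in $B$, and is proper in $E$ by (P3). So it is central in $E$, and $G_w/E^g$ has a section $T^\tau$. This forces $|T|^\tau\mid\tau!$, which is false. ∎

**Lemma 2.7.** *Let $R\trianglelefteq H$ be an elementary abelian $r$-subgroup with $C_{L_v}(R)=R$. If $L_{uv}$ or $L_{vw}$ is irreducible on $R$, then one of these two groups meets $R$ trivially. In particular $|R|$ divides $k$.*

*Proof.* Suppose that $L_{uv}$ is irreducible and both intersections are nontrivial. Then $R=O_r(L_{uv})$ is minimal normal in $L_{uv}$. So $R^g=O_r(L_{vw})$ is minimal normal in $L_{vw}$, and it contains the nontrivial normal subgroup $R\cap L_{vw}$. Hence $R^g=R$, contrary to (P3). ∎

**Lemma 2.8.** *$H$ has no nontrivial normal homocyclic Sylow subgroup of rank at most $2$.*

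*Proof.* Let $R$ be such a Sylow $r$-subgroup. Then $|R:R\cap B|\le|R|^{1/3}$, which is less than the exponent of $R$. So $B$ contains every element of order $r$ in $H$, contrary to (P3). ∎

### 2.4. The case division

Let $V$ be the natural module and let $\Omega$ be $\mathrm{SU}(V)$ or $\Omega(V)$. This group acts on $\Gamma$ through $L$. Section 8 treats the case where $L=\mathrm P\Omega_8^+(q)$ and $G$ induces a symmetry of order $3$ on the Dynkin diagram.

Otherwise, after applying an automorphism of $L$, the group $G$ is induced by semisimilarities of $V$. By Aschbacher's theorem [KL, Thm 1.2.1] and (P5), $H$ lies in one of the classes $\mathcal C_1,\dots,\mathcal C_7$; the class $\mathcal C_8$ is empty here. We take the structures and orders of these subgroups from [KL, Ch. 4].

By maximality, $H$ is the full stabiliser of any proper nonzero subspace or nontrivial decomposition that it preserves. We identify the vertices with the $\Omega$-images of such an object.

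## 3. Reducible subgroups

Suppose that $H$ is reducible. Let $U$ be a nonzero invariant subspace of least dimension, and write $U_x$ for the subspace attached to a vertex $x$, with $U_v=U$. Then $U$ is totally singular, or nondegenerate, or a nonsingular point of an orthogonal space with $q$ even. By antisymmetry, no element of $\Omega$ interchanges $u$ and $v$, and no element of $\Omega_v$ maps $u$ to $w$.

**Nonsingular points.** Witt's lemma gives an isometry interchanging $U_u$ and $U$. Multiplying if necessary by a reflection in a vector orthogonal to both, we may take it in $\Omega$. This is a contradiction.

**Totally singular subspaces.** The stabiliser in $\Omega$ of a totally singular subspace $W$ induces at least $\mathrm{SL}(W)$. So by (P1), $\Omega_{uv}$ and $\Omega_{vw}$ cannot fix proper nonzero subspaces of $U$ of equal dimension.

Now $U\cap U_u$ and $U\cap U_w$ have equal dimension, so both are zero. The subspaces $U\cap U_u^\perp$ and $U\cap U_w^\perp$ also have equal dimension, so both are $0$ or both are $U$.

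If both are $0$, the unipotent radical of $\Omega_v$ maps $U_u$ to $U_w$. If both are $U$, then $U\oplus U_u$ is totally singular, and an element of $\Omega$ interchanges the summands. Both conclusions are impossible.

**Nondegenerate subspaces.** Let $P_x$ be the orthogonal projection onto $U_x$. Writing maps on the left, put
$$\alpha(x)=P_vP_x(1-P_v)\in\mathrm{Hom}(U^\perp,U),\qquad \beta(x)=(1-P_v)P_xP_v\in \mathrm{Hom}(U,U^\perp).$$
These maps are adjoint, so each vanishes exactly when $P_x$ commutes with $P_v$. Since $\Omega$ is $2$-arc-transitive, $\operatorname{tr}(\alpha(x)\beta(y))$ is constant over all $2$-arcs $x\to v\to y$. Let $\mathcal N$ be the span of all $\alpha(x)-\alpha(x')$ with $x,x'\to v$. Then $\beta(w)$ annihilates $\mathcal N$ under the trace pairing.

Since $\dim U^\perp\ge n/2$, the subgroup $\mathrm{SU}(U^\perp)$ or $\Omega(U^\perp)$ of $\Omega_v$ is nontrivial and absolutely irreducible on $U^\perp$. Therefore $\mathcal N=\mathrm{Hom}(U^\perp,U')$ for an $H$-invariant subspace $U'\le U$, and $\mathcal N\neq0$ if $\alpha(u)\ne0$. In that case $U'=U$ by minimality, so $\beta(w)=0$. But $\beta(w)=0$ is equivalent to $\alpha(u)=0$, by arc-transitivity.

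Hence $P_u$ and $P_v$ commute. Write
$$V=W_0\perp W_1\perp W_2\perp W_3,\qquad U_u=W_0\perp W_1,\qquad U=W_0\perp W_2.$$
By Witt cancellation, some isometry interchanges $W_1$ and $W_2$ and fixes $W_0$ and $W_3$. The product of the isometry groups of the $W_i$ covers the isometry group of $V$ modulo $\Omega$; in the orthogonal case this holds because some $W_i$ has dimension at least $2$. So an element of $\Omega$ interchanges $u$ and $v$, a contradiction.

From now on $H$ is irreducible.

## 4. Subgroups with isomorphic components

Consider the following types, where $\ell$ is prime.

| $L$ | class | $X$ | $\tau$ |
|---|---|---|---|
| unitary | $\mathcal C_2,\ \mathcal C_7$ | $\mathrm{GU}_m(q)$ | $t$ |
| unitary | $\mathcal C_2;\ \mathcal C_3$ | $\mathrm{GL}_{n/2}(q^2);\ \mathrm{GU}_{n/\ell}(q^\ell)$ | $1$ |
| unitary | $\mathcal C_5$ | $\mathrm{Sp}_n(q),\ \mathrm O_n^\varepsilon(q)$ | $1$ |
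| orthogonal | $\mathcal C_2,\ \mathcal C_7$ | $\mathrm O_m^\varepsilon(q)$ | $t$ |
| orthogonal | $\mathcal C_7$ | $\mathrm{Sp}_m(q)$ | $t$ |
| orthogonal | $\mathcal C_2$ | $\mathrm{GL}_{n/2}(q)$ | $1$ |
| orthogonal | $\mathcal C_3$ | $\mathrm{GU}_{n/2}(q),\ \mathrm O_{n/\ell}^\varepsilon(q^\ell)$ | $1$ |

Here $t$ is the number of summands or tensor factors. The fourth row includes the case of two similar non-isometric summands. In every row, $|H|$ divides $M^\tau\tau!$, with $M$ defined as in Lemma 2.2.

Lemma 2.6 excludes all these types when $X$ has exactly one nonabelian composition factor. The only exception is that a $\mathcal C_7$-subgroup with $t=2$ and $m$ even may fail to interchange its tensor factors. This case is treated with $\mathcal C_4$ in Section 6. By the definition of $\mathcal C_7$ in [KL], nothing else remains in that class. We now finish $\mathcal C_3$ and $\mathcal C_5$.

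**Type $\mathrm{GU}_1(q^n)$.** For a ppd $r$ of $p^{2nf}-1$, the Sylow $r$-subgroup of $H$ is cyclic and normal. This contradicts Lemma 2.8.

**Type $\mathrm O_4^+(Q)$ in $\mathcal C_3$ or $\mathcal C_5$.** If $Q\in\{3,7,9\}$, then $L$ is $\mathrm{PSU}_4(Q)$ or $\mathrm P\Omega_8^+(3)$, and (P4) fails. Otherwise $H^\infty$ has two components with quotient $T=\mathrm{PSL}_2(Q)$, and $|H|$ divides $16e|T|^2$. By Lemma 2.3, $B$ contains both components, contrary to (P3).

**Subfield subgroups.** The type $\mathrm{GU}_3(2)$ is treated in Section 7. In the other cases $L_v$ is almost simple. By (P5), only the following situation remains.

**Lemma 4.1.** *If $L=\mathrm P\Omega_8^+(q)$, then $L_v$ is not almost simple with socle $T=\mathrm P\Omega_8^+(Q)$. This holds whether or not $G$ involves triality.*

*Proof.* Suppose otherwise. Write $Q=p_0^e$ with $p_0$ prime, and let $r$ be a ppd of $p_0^{4e}-1$. Then $r\ge5$ and $r\nmid|\mathrm{Out}\,T|$. By (P5), the image $\bar B$ of $B$ in $\mathrm{Aut}\,T$ meets $T$ in a maximal subgroup $\Omega_7(Q)$. Hence
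$$k_r=|L_v:L_{vw}|_r=(Q^4-1)_r=|\bar H:\bar B|_r .$$

The group $C_H(T)$ embeds in $\mathrm{Out}\,L$, so it has a normal Sylow $r$-subgroup $Z$. The displayed equality and (P2) give $Z\le B$. Since $O_r(\bar B)=1$, we get $Z=O_r(B)$. Likewise $Z=O_r(A)$, so $Z^g=Z$, and $Z=1$ by (P3). Now $|H|_r=(Q^4-1)_r^2<k_r^3$, contrary to (P2). ∎

## 5. The remaining imprimitive subgroups

Now $v$ is an orthogonal decomposition of $V$ into $t$ isometric *blocks* of dimension $m$.

A block of type $\mathrm{GU}_2(2)$, $\mathrm O_3(3)$ or $\mathrm O_4^+(2)$ has a canonical decomposition into blocks of type $\mathrm{GU}_1(2)$, $\mathrm O_1(3)$ or $\mathrm O_2^-(2)$ respectively. We pass to that finer decomposition. For blocks $\mathrm O_2^+(2)$, the group $H$ is reducible.

A block $\mathrm O_2^+(3)$ has exactly one nonsingular point of each type. So in that case $H$ preserves a decomposition into two subspaces of dimension $n/2\ge4$, and we pass to it.

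The block types left are $\mathrm O_1(p)$; $\mathrm{GU}_2(3)$, $\mathrm{GU}_3(2)$ and $\mathrm O_4^+(q)$ with $q\ge3$; and $\mathrm{GU}_1(q)$ and $\mathrm O_2^\varepsilon(q)$ with $q-\varepsilon\ge3$. Throughout this section put $K=\Omega_{vw}$.

### 5.1. Blocks $\mathrm O_1(p)$

Here $L_v$ is $R.A_n$ or $R.S_n$, where $R$ is a faithful irreducible $\mathbb F_2A_n$-module of dimension at least $n-2$. Also $|H|$ divides $2^{n-1}n!$. By (P6), $L_{vw}$ covers $A_n$. Lemma 2.7 and (P2) give $3(n-2)\le2n-2$, which is false as $n\ge7$.

### 5.2. Blocks $\mathrm{GU}_2(3)$, $\mathrm{GU}_3(2)$ and $\mathrm O_4^+(q)$

Let $E\trianglelefteq\Omega_v$ be the product of the groups $\mathrm{SU}_2(3)$, $\mathrm{SU}_3(2)$ or $\Omega_4^+(q)$ on the blocks. It is a central product of $\tau$ factors $E_i$. In the unitary cases $\tau=t$. In the orthogonal case $\tau=2t$ and $E_i\cong\mathrm{SL}_2(q)$.

Put $F_i=E_i$ if $q\ge4$. Otherwise let $F_i$ be the normal subgroup $Q_8$ or $3^{1+2}$ of $E_i$. By (P6) and symmetry, we may assume that $K$ is transitive on the blocks of $v$. Its orbits on the factors then have length $t$ or $2t$.

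*Claim: $K$ contains no $F_i$.* Suppose that $F_i\le K$. An element $x$ that permutes $j$ blocks of $w$ cyclically has $\dim[V,x]\ge(j-1)m$.

- The group $\mathrm{SL}_2(q)$ is generated by elements with $\dim[V,x]=2<m$.
- The group $3^{1+2}$ has odd order, and $\dim[V,x]\le m$ for all its elements.
- The group $Q_8$ is generated by elements of order $4$ with $\dim[V,x]=m$ and no eigenvalue $-1$. On a cycle of blocks of even length the eigenvalues are closed under negation. So $1$ would not occur there either, giving $\dim[V,x]\ge2m$.

In each case $F_i$ therefore fixes every block of $w$. The block $[V,F_i]$ of $v$ is orthogonally indecomposable under $F_i$: it is irreducible in the unitary cases, and in the orthogonal case $F_i$ does not embed in $\mathrm O_2^\pm(q)$. So it is also a block of $w$. Transitivity of $K$ now gives $v=w$, which proves the claim.

*Suppose $q\ge4$.* Put $T=\mathrm{PSL}_2(q)$. Then $|H|$ divides $(8|T|^2)^t\,t!\,f$. By the claim, Lemma 2.5 applies to the image of $K\cap E$ in $T^{2t}$. If all its projections $S_i$ equal $T$, then $|T|^t\mid k$ and so $|T|\mid 8f$, which is false.

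Each $|T:S_i|^3$ divides $8f|T|^2$, so Lemma 2.3 gives $q=7$ or $q=9$. If $q=7$, Lemma 2.5 gives $k_2\ge8^{3t/2}$, whereas $|H|_2<2^{10t}$. If $q=9$, it gives $k_3\ge3^{2t}$, whereas $|H|_3<3^{5t}$. Both contradict (P2).

*Suppose $q\le3$.* By (P4), $t\ge3$. For blocks $\mathrm{GU}_2(3)$, $\mathrm{GU}_3(2)$ and $\mathrm O_4^+(3)$ respectively, $|H|$ divides
$$96^t\,t!/2,\qquad 2\cdot648^t\,t!,\qquad 1152^t\,t!.\tag{2}$$
The group $C=E_i/F_i$ is $C_3$, $Q_8$ and $C_3$ respectively. It acts faithfully on $W_i=F_i/Z(F_i)$.

Let $J$ be the image of $K\cap E$ in $C^\tau$. By (2) and (P2), $|J|>|C|^{\tau/2}$. So the kernels of $J$ on the $W_i$ include more than $\tau/2$ distinct proper subgroups. Some proper kernel therefore occurs for exactly one index. Let $\Delta$ be the $K$-orbit of that index.

For $i\in\Delta$, the $J$-module $W_i$ is irreducible. This is clear if $C=C_3$. If $C=Q_8$, transitivity and $|J|>2^t$ show that $J$ induces a group of order at least $4$. Also $W_i$ is isomorphic to no other $W_j$.

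Put $F=\prod F_i$. It follows that the image of $K\cap F$ in $F/Z(F)=\bigoplus W_j$ either contains $W_i$ for all $i\in\Delta$, or lies in $\bigoplus_{j\notin\Delta}W_j$. In the first case $K$ contains $[K\cap F_iZ(F),K\cap E]=F_i$, contrary to the claim.

Thus $|W_i|^{|\Delta|}$ divides $k$. This contradicts (2) and (P2) unless the blocks are $\mathrm O_4^+(3)$ and $|\Delta|=t$. In that case, the kernel of $\Omega_v$ on the blocks induces a $2$-group of order at least $2^{t-1}$ on the $2t$ factors, generated by pairs of reflections. Its intersection with $K$ preserves $\Delta$, and so fixes every factor. Hence $k_2\ge4^t2^{t-1}$, giving $9t-3\le8t-1$. This is false for $t\ge3$.

### 5.3. Blocks $\mathrm{GU}_1(q)$ and $\mathrm O_2^\varepsilon(q)$

In the unitary case put $h=q+1$; here $t=n\ge3$. In the orthogonal case put $h=q-\varepsilon\ge3$; here $t\ge4$, and $\mathrm O_2^\varepsilon(q)$ is dihedral of order $2h$.

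For a vertex $x$, let $D_x$ consist of the elements of $\Omega$ that act on each block of $x$ as a scalar (unitary case) or a rotation (orthogonal case). Its order is $h^{n-1}$ or $h^t/(2,q-1)$ respectively. Put $N=D_w\cap K$. This is an abelian normal $p'$-subgroup of $K$, and $|D_w:N|$ divides $k$.

The group $\Omega_v$ induces $S_t$ on its blocks. In any factorisation $S_t=Y_1Y_2$, either some factor is $2$-homogeneous, or one factor fixes a point and the other is transitive. For $t=3$ this follows from (P6). For $t\ge4$, the characters $1_{Y_i}^{S_t}$ share only the trivial constituent, so one of them omits $\chi^{(t-2,2)}$. That factor has equally many orbits on points and on unordered pairs. So it is $2$-homogeneous or fixes a point, and (P6) gives the rest.

By symmetry, we may assume one of the following.

(i) $K$ is $2$-homogeneous on the blocks of $v$. Let $N_0$ be the kernel of $N$ on these blocks. By primitivity, $N/N_0$ is trivial or regular.

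(ii) $K$ fixes a block of $v$ and is transitive on the blocks of $w$. Put $N_0=N$.

In both cases $|N:N_0|$ divides $t$. A *weight* will mean a character of $N_0$ occurring in $V$ over the algebraic closure. In the orthogonal case, the weights on any nondegenerate invariant subspace are closed under inversion, and each block of $w$ carries a pair $\chi,\chi^{-1}$.

*Claim: all weights occur on a single $N_0$-invariant block of $v$.* In case (ii), the set of weights on the fixed block is $K$-invariant. Transitivity on the blocks of $w$ gives the claim.

In case (i), let $\Lambda(U)$ be the set of weights on a block $U$ of $v$. The number $|\Lambda(U)\cap\Lambda(U')|$ is the same for all $U\ne U'$. If it is $0$, each block of $w$ lies in a block of $v$, so $v=w$, which is false.

So if the sets $\Lambda(U)$ are not all equal, they are $t\ge4$ distinct $2$-sets meeting pairwise in one element. Then they all share one element, and all weights are self-inverse. Hence some self-inverse weight has multiplicity $1$. But the blocks of $w$ show that such a weight has even multiplicity. This proves the claim.

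Thus $N_0$ is scalar in the unitary case. In the orthogonal case it is an abelian subgroup of $\mathrm O_2^\varepsilon(q)$, so its order divides $h$ or $4$.

For an odd prime $r\mid h$ we have $\nu_r(f)<\nu_r(h)$. We also use
$$3\nu_r(t)+\nu_r(t!)<2t-5\qquad(r\text{ odd},\ t\ge4).\tag{3}$$
This is checked directly for $t\le6$. For $t\ge7$ it follows from $3\log_3t+(t-1)/2<2t-5$.

**The unitary case.** Here $|H|$ divides $2fh^{n-1}n!$. With $d=(n,h)$, the number $h^{n-1}$ divides $knd$. So (P2) gives
$$h^{2n-2}\mid 2fd^3n^3\,n!.$$
If $n=3$, then $h^4\le8748f$, so $q\le9$, contrary to (P4).

If $n\ge4$, then $h^{2n-5}\mid2fn^3n!$, and (3) shows that $h$ has no odd prime divisor. So $h=2^a$ with $a\ge2$, and $f=1$. Then
$$a(2n-5)\le1+3\nu_2(n)+\nu_2(n!).$$
This forces $n=4$ and $q\in\{3,7\}$, again contrary to (P4).

**The orthogonal case.** We use only that $|H|$ divides $3f(2h)^tt!$. The extra factor $3$ makes the argument apply in Section 8 as well.

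For an odd prime $r\mid h$, the number $h_r^{t-1}$ divides $kt$. So $\nu_r(h)(2t-4)\le3\nu_r(t)+\nu_r(t!)$, contrary to (3). Hence $h=2^a$ with $a\ge2$, and $q$ is a prime or $9$. Now $h^{t-1}$ divides $2k|N:N_0|$, so
$$a(2t-3)\le4+t+\nu_2(t!)+3\nu_2(|N:N_0|).$$
Therefore $t=4$, or $t=8$ and $N\ne N_0$. In the latter case $K$ induces a subgroup of $\mathrm{AGL}_3(2)$ on the blocks of $v$. Then $5\nmid|K|$, contrary to (P1).

So $t=4$. Then $|H|_3\le9$, so $3\nmid k$. Also $\Omega_v/D_v\cong W(D_4)=2^3{:}S_4$. Let $\mu(Y)$ denote the number of subgroups of order $3$ in $Y$. Then $\mu(W(D_4))=16$ and $\mu(\Omega_v)=16h^2$.

By Sylow's theorem, each subgroup of order $3$ fixing a vertex fixes the same number $c\geq 1$ of its out-neighbours. Double counting gives $\mu(\Omega_v)c=k\mu(K)$. Some $3$-arc is fixed by a subgroup of order $3$ of $\Omega$, and hence so is every $3$-arc, by $3$-arc-transitivity of $G$. So $\mu(\Omega_v)c^3\ge k^3$. Thus $\lambda=\mu(\Omega_v)/\mu(K)$ satisfies $\lambda^3\le16h^2$.

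Take $R\le K$ of order $3$. It centralises $N_0$, since $N_0$ has at most two weights. So $|[N,R]|\le|N:N_0|\le4$, and
$$\lambda=\frac{h^2}{|[N,R]|}\cdot\frac{16}{\mu(K/N)}\ge\frac{h^2}4 .$$
As $\lambda$ is a power of $2$, we get $h=\lambda=4$, $|N:N_0|=4$ and $\mu(K/N)=16$.

Hence the image of $K$ in $\Omega_w/D_w$ contains $2^3{:}A_4$, and $K$ is $2$-transitive on the blocks of $w$. The reversed digraph therefore satisfies (i). The same argument then shows that the image of $K$ in $\Omega_v/D_v$ contains $2^3{:}A_4$.

The image of $N$ in $\Omega_v/D_v$ is thus normalised by $2^3$, and it induces the regular four-group on the blocks. Taking commutators, it contains $-1\in W(D_4)$. So some element of $N_0$ acts as a reflection on every block of $v$.

It follows that $N_0$ has exactly two weights, each self-inverse and of multiplicity $4$. They give a $K$-invariant partition of the blocks of $w$ into two pairs. This contradicts $2$-transitivity.

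## 6. Tensor products

Suppose that $H$ preserves $V=V_1\otimes V_2$ and fixes each factor. Let $a=\dim V_1\le b=\dim V_2$, and let $X_i$ be the image of $\mathrm{GL}(V_i)$ in $\mathrm{PGL}(V)$. If $a=b$, then $b$ is even and at least $4$.

**Lemma 6.1.** *If $J\le X_2$ is absolutely irreducible on $V_2$, then $J$ lies in neither $X_1^g$ nor $X_2^g$.*

*Proof.* The centraliser algebra of the preimage of $J$ is $\mathrm{End}(V_1)\otimes1$, of dimension $a^2$. If $J\le X_i^g$, this algebra contains the algebra of the other tensor factor of $w$, which has dimension at least $a^2$. So $X_1=X_{3-i}^g$. Then $L\cap X_1\ne1$ is normal in $G_v$ and $G_w$, contrary to (P3). ∎

### 6.1. Types other than $\mathrm O_3\otimes \mathrm O_4^+$

By (P4), $L$ is not $\mathrm{PSU}_6(2)$ or $\Omega_8^+(2)$. If the factors have types $\mathrm O_b^+$ and $\mathrm O_b^-$, choose the type $\varepsilon$ of $V_2$ as follows. Take $\varepsilon=-1$ if $b=4$, or if $b=6$ and $q\equiv2\pmod3$. Otherwise take $\varepsilon=+1$.

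In all cases $T=(H\cap X_2)^\infty$ is the simple classical group on $V_2$. We first show that
$$\pi(A\cap T)=\pi(B\cap T)=\pi(T).\tag{4}$$
By (P2), a prime $r$ divides both orders if $|H|_r<|T|_r^3$.

Suppose that $T=\Omega_4^-(q)\cong\mathrm{PSL}_2(q^2)$. The inequality holds for $r=p$ and for a ppd of $p^{4f}-1$. By Dickson's list, a subgroup of order divisible by both primes is $T$, or is $A_5$ with $q=3$. So (4) holds.

In all other cases the inequality holds for every $r\in\pi(T)$. To see this, let $\Delta_i$ be the projective similarity group of $V_i$. Then $|H|$ divides $cf|\Delta_1||\Delta_2|$, where $c=2$ if $L$ is unitary and $c=1$ otherwise.

- In the unitary case with $a<b$, the order $|\Delta_1|$ divides $|T|$, and $(2f|\Delta_2:T|)_r<|T|_r$.
- In the other cases with $a<b$, and when the factors have equal dimension and type, $|\Delta_1|$ divides $|\Delta_2|$. Here $(cf|\Delta_2:T|^2)_r<|T|_r$, by (1) and the order formulae.
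- For $\mathrm O_{2m}^+\otimes\mathrm O_{2m}^-$ with $m\ge3$, we have $|\Delta_1|/|\Delta_2|=(q^m+\varepsilon)/(q^m-\varepsilon)$. So only primes $r\mid q^m+\varepsilon$ need further attention. For $r=2$, use $|T|_2\ge(q^2-1)_2(q^4-1)_2$. For odd $r$, let $j\ge1$ be least with $r\mid q^j+\varepsilon$, and put $x=(q^j+\varepsilon)_r\ge rf_r$. Then $z=m/j$ is odd and at least $3$, $|T|_r\ge x^{z-1}$, and $(q^m+\varepsilon)_r=xz_r$. The inequality follows unless $r=z=3$. That would mean $m=3$ and $q\equiv-\varepsilon\pmod3$, which our choice of $\varepsilon$ excludes.

This proves (4). Next we show that, by symmetry, we may assume $B$ has a simple normal subgroup $J\le T$ that is absolutely irreducible on $V_2$. This is clear if $A$ or $B$ contains $T$.

Otherwise Lemma 2.4 applies to $H/C_H(T)$, because the images of $A$ and $B$ normalise the nontrivial proper subgroups $A\cap T$ and $B\cap T$. So $T$ is $\Omega_4^-(3)$, or $\mathrm{Sp}_4(q)$ with $q$ even, or $\mathrm P\Omega_8^+(q)$ with $q$ odd. The groups $(A\cap T)'$ and $(B\cap T)'$ are simple by Lemma 2.1, and not conjugate in $T$ by (P1). At least one is absolutely irreducible:

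- Every $A_5$ in $\Omega_4^-(3)$ is absolutely irreducible.
- In $\mathrm{Sp}_4(q)$, one of the two classes consists of the groups $\Omega_4^-(q)$.
- In $\mathrm P\Omega_8^+(q)$, the two groups cannot both fix nonsingular points, as in the proof of Lemma 2.4. So one acts by the spin representation.

Now $J\le G_w^\infty\le X_1^g\times T^g$. By Lemma 6.1 and simplicity, $J\cap T^g=1$. So $J$ centralises $B\cap T^g=(A\cap T)^g$. By (4) and Lemma 2.1, this group has soluble centraliser in $T^g$. Hence $J\le X_1^g$, contrary to Lemma 6.1.

### 6.2. Type $\mathrm O_3(q)\otimes\mathrm O_4^+(q)$

If $q=3$, the canonical decomposition of $V_1$ makes $H$ imprimitive, and Section 5 applies. So let $q\ge5$. Then $H^\infty=T_0\times T_1\times T_2$, with $T_0\le X_1$ and each $T_i\cong T=\mathrm{PSL}_2(q)$. Also $|H|$ divides $16f|T|^3$.

The group $T_1$ is not normal in the maximal subgroup $H$, since $N_L(T_1)$ involves $\mathrm{PSp}_6(q)$. So by symmetry we may assume that $B$ interchanges $T_1$ and $T_2$.

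The involutions of $H^\infty$ whose lifts to $\Omega$ have nonzero trace are exactly those in $T_0$. So (P3) gives $j=|T_0:B\cap T_0|>1$. Thus $j\ge q$, or $q=9$ and $j\ge6$. In either case $j^3>16f$.

Let $Y$ and $S$ be the projections of $B\cap H^\infty$ to $T_1\times T_2$ and to $T_1$. Then $j|T_1T_2:Y|$ divides $k$. In particular $|T:S|^6$ divides $16f|T|^3$, so $\pi(S)=\pi(T)$ by (1). Hence $S=T$, or $q=9$ and $S=A_5$.

If $Y$ were diagonal, then $j|T|$ would divide $k$, giving $j^3\mid16f$. So $Y\cong S\times S$. The $B$-invariant subgroup $B\cap T_1T_2$ of $Y$ has index at most $|T|<|Y|$. It therefore equals $Y$, and $Y\le G_w^\infty$.

The group $Y$ is generated by elements of order $p$ whose unipotent lifts satisfy $(x-1)^2=0$. A nontrivial unipotent element of $\Omega_3(q)$ has a Jordan block of size $3$. So all such elements of $G_w^\infty$ lie in $X_2^g$. Thus $Y\le X_2^g$. Since $Y$ is absolutely irreducible on $V_2$, this contradicts Lemma 6.1.

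## 7. Extraspecial normalisers

Let $H\in\mathcal C_6$, with $n=r^m$. Then $L_v$ has a self-centralising elementary abelian subgroup $R\trianglelefteq H$ of order $r^{2m}$. We have $X'\le L_v/R\le X$, where $X=\mathrm{Sp}_{2m}(r)$, or $X=\mathrm O_{2m}^+(2)$ with $m\ge3$. The order $|H|$ divides $(r-1)|R||X|$ if $r$ is odd, and $2|R||X|$ if $r=2$.

**The case $m=1$.** We include here the subfield type $\mathrm{GU}_3(2)$, for which $L_v$ has the same shape with $r=3$, and $|H|_3\le3^4$. In all these cases $|H|_r<r^6$.

The group $L_v$ is transitive on the subgroups of order $r$ in $R$. So by (P1), one of $L_{uv},L_{vw}$ is irreducible on $R$. Lemma 2.7 gives $r^2\mid k$, contrary to (P2).

**The case $m\ge2$.** Let $T$ be the nonabelian composition factor of $H$. We claim that $L_{uv}$ and $L_{vw}$ cover $T$. As they are isomorphic, it suffices that one does.

If $T=A_6$, then $k$ is a power of $2$ by (P2), and the claim follows. Otherwise $|H|_\ell<|T|_\ell^3$ for every $\ell\in\pi(T)$. If the claim failed, Lemma 2.4 would then give $T=\Omega_8^+(2)$. Lemma 2.1 would give $5\mid k$, although $|H|_5=25$. This proves the claim.

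So both groups are irreducible on $R$. By Lemma 2.7 and symmetry, we may assume $L_{vw}\cap R=1$. Then $X'\le L_{vw}\le X$ up to isomorphism, and $k$ is a power of $r$ with $k\ge r^{2m}$. Since $|L_{vw}:L_{uvw}|=k$, the group $T$ has a subgroup of $r$-power index at least $r^{2m}/2$.

By Guralnick's classification [G], the only proper subgroups of prime-power index in our groups $T$ have index $8$ in $\Omega_6^+(2)\cong A_8$ or index $27$ in $\mathrm{PSp}_4(3)$. Both indices are too small.

## 8. Triality

Let $L=\mathrm P\Omega_8^+(q)$ and suppose that $G$ involves triality. Put $d=(2,q-1)$, so $|G:L|$ divides $6d^2f$. By Kleidman [K] (see also [BHR, Table 8.50]), $L_v$ is one of the groups in (a)–(f) below. By (P4) we have $q\ge4$; for $q=3$, note that each listed group has order at least $400$.

**(a) A parabolic subgroup $P_J$, with $J=\{2\}$ or $\{1,3,4\}$.** Here $2$ is the central node. The group $H$ contains an element that normalises the standard $BN$-pair and induces triality on the Weyl group $W$. This element preserves the double coset $P_JgP_J$.

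So the shortest element $x$ of the corresponding $(W_J,W_J)$-double coset is fixed by triality. It therefore lies in the dihedral group $\langle s_2,\,s_1s_3s_4\rangle$. By minimality, its alternating expression begins and ends with the generator outside $W_J$. So $x^2=1$, and $L$ reverses an arc. This is impossible.

**(b) An almost simple group.** Its socle is $G_2(q)$, $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$, ${}^3D_4(q^{1/3})$, ${}^2B_2(8)$ or $\mathrm P\Omega_8^+(Q)$. Apply (P5) and Lemma 4.1.

**(c) The stabiliser of a decomposition of type $\mathrm O_2^\pm(q)\wr S_4$ or $\mathrm O_4^+(q)\wr S_2$.** In the first case $|H|$ divides $1152f(q\mp1)^4$, and Section 5.3 applies.

In the second case $H$ has four components with quotient $\mathrm{PSL}_2(q)$, on which it induces $A_4$ or $S_4$. Also $|H|$ divides $24f|\mathrm{SL}_2(q)|^4$. Apply Lemma 2.6 with $X=\mathrm{Sp}_2(q)$ and $\tau=4$.

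**(d) Type $\mathrm{GL}_1^\varepsilon(q)\times\mathrm{GL}_3^\varepsilon(q)$.** Here $H^\infty$ is quasisimple with quotient $T=\mathrm{PSL}_3^\varepsilon(q)$, and $|H|$ divides $12f(q-\varepsilon)^2|\mathrm{SL}_3^\varepsilon(q)|$. The image $S$ of $B\cap H^\infty$ in $T$ is proper by (P3).

We have $|H|_r<|T|_r^3$ for all $r\in\pi(T)$, except possibly for $r=3\ne p$. So all these primes divide $|S|$. If also $3\mid|S|$, Lemma 2.1 gives $T=\mathrm{PSU}_3(5)$ and $25\mid k$, contrary to (P2).

So $3\nmid|S|$. Let $R$ be a Sylow $r$-subgroup of $S$, for a prime $r$ dividing $(q^2+\varepsilon q+1)/(3,q-\varepsilon)$. Then $R$ is irreducible on the natural module of $T$, and $|N_T(R):C_T(R)|=3$. By Burnside's theorem, $S$ has a normal $r$-complement. So $R$ normalises a nontrivial $p$-subgroup and preserves its fixed space, a contradiction.

**(e) $(D\times D).2^2$, with $D$ dihedral of order $2(q^2+1)/d$.** Apply Lemma 2.8 with a ppd of $p^{4f}-1$.

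**(f) $O.\mathrm{SL}_3(2)$, with $|O|=2^9$ and $q=p$ odd.** The three chief factors of $L_v$ in $O$ have order $8$. Since $|H|$ divides $2^{15}\cdot3^2\cdot7$, we have $k\mid32$.

The images of $L_{uv}$ and $L_{vw}$ in $\mathrm{SL}_3(2)$ have order divisible by $21$, and cannot both have order $21$. So one of these isomorphic groups covers $\mathrm{SL}_3(2)$, and hence both do. Every $L_{vw}$-invariant subgroup of $O$ therefore has order a power of $8$, and $k=8$.

Thus $O_2(L_{vw})=O\cap L_{vw}$ has index $8$ in $O$. Its normaliser in $O$ is larger and $L_{vw}$-invariant, so it is $O$. Hence $O_2(L_{vw})$ is normal in $OB=H$. Likewise $O_2(L_{uv})\trianglelefteq H$, so $O_2(L_{vw})\trianglelefteq G_w$. This contradicts (P3).

All cases are excluded, and Theorem A is proved. ∎

## 9. Proof of Proposition C

We adapt the construction of [GLX1]. Take the Valentiner group $3.A_6<\mathrm{SU}_3(\mathbb C)$, with algebraic entries. It contains two subgroups isomorphic to $A_5$ whose images $Y_1,Y_2$ in $A_6$ are not conjugate, and $A_6=Y_1Y_2$.

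The two irreducible $3$-dimensional representations of $A_5$ differ by an automorphism. So these two subgroups are conjugate by a matrix $x$ with algebraic entries. By Schur's lemma, we may scale $x$ to lie in $\mathrm{SU}_3(\mathbb C)$.

Let $F\subset\mathbb C$ be a Galois number field containing all these entries, $\sqrt5$ and $\sqrt{-3}$. By Chebotarev's theorem, infinitely many primes of $F$ have complex conjugation as their Frobenius element. Discard finitely many of them and reduce modulo one of the rest. We obtain a prime $p\equiv11$ or $14\pmod{15}$, a subgroup $H\cong A_6$ of $G=\mathrm{PSU}_3(p)$, and $g\in G$ with $Y_1^g=Y_2$. The subgroup $H$ is maximal [BHR, Table 8.6].

As $Y_1$ and $Y_2$ are not conjugate in $H$, we have $g\notin H=N_G(H)$. In the action on the cosets of $H$, put $v=H$, $u=v^{g^{-1}}$ and $w=v^g$. Then $G_{uv}=Y_1$ and $G_{vw}=Y_2$, since these groups are maximal in $H$.

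They are not conjugate in $H$, so the orbital $(v,w)^G$ is not self-paired and defines a digraph. This digraph is $(G,2)$-arc-transitive because $H=Y_1Y_2$. ∎
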